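\documentclass[aps,twocolumn,pra]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact sum rules for analyzing a Bose polaron across resonant interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The energy of a strongly interacting Bose polaron is usually extracted from radio-frequency spectra by fitting an assumed line shape. Here, we show that this assumption can be avoided by reading the signal as a function of the inverse scattering length at fixed detuning. For an ideal condensate, we derive the area, centroid, and variance of this profile in closed form, for any impurity mass and with the many-body continuum and Efimov states fully included. The centroid coincides exactly with the ladder approximation. The variance is $2\pi n/\kappa$, where $n$ is the density and $\kappa$ is the wave number set by the detuning. In a Thomas-Fermi cloud, the centroid equals that of a uniform gas at two thirds of the peak density, and the whole uniform spectrum follows from an explicit inversion. Moreover, we obtain two-sided bounds on the position of the attractive branch and an upper bound on the quasiparticle residue. Finally, we extend the analysis to finite resolution and to the repulsive branch, and check it against the solution for a static impurity.
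\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

An impurity moving through a quantum medium carries a cloud of excitations with it, and the resulting polaron is one of the simplest quasiparticles. Ultracold gases are well suited to its study, since a Feshbach resonance tunes the scattering length $a$ between impurity and medium over its entire range~\cite{Grusdt24,Massignan25}.

Polarons in a Bose-Einstein condensate (BEC) were observed by radio-frequency (rf) spectroscopy at Aarhus and JILA~\cite{Jorgensen16,Hu16}. Pe\~na Ardila \emph{et al.}~\cite{Ardila19} then extracted the polaron energy at the peak density from the trap-averaged Aarhus spectra. Their fit combines the Thomas-Fermi density distribution with empirical forms for the polaron energy, the residue, and the many-body continuum. It did not yield a reliable residue, and it could not be applied to the repulsive branch. Local probes~\cite{Yan20} and a box trap~\cite{Etrych25} have since removed the inhomogeneity. The box experiment found that the attractive branch is intrinsically broad near resonance, and characterized it with a heuristic fit. Recent ejection spectra were also analyzed with assumed line shapes~\cite{Morgen26}. At strong coupling, the quoted energy therefore still depends on the shape that is chosen.

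Theory has not supplied the true shape. Quantum Monte-Carlo calculations give the ground-state energy~\cite{Ardila15}, while spectra are obtained from the ladder approximation~\cite{Chevy06,Rath13,Li14}, truncated bases~\cite{Levinsen15,Yoshida18}, or coherent and Gaussian states~\cite{Shchadilova16,Christianen24}. Controlled results exist for weak coupling~\cite{Christensen15}, for high frequencies and short times~\cite{Braaten10,Skou21}, and for a static impurity in an ideal gas~\cite{Drescher21}. The known sum rules integrate over frequency~\cite{Punk07,Baym07,Liu20}. They do not locate the polaron, because the frequency moments of the injection spectrum are dominated by its high-frequency tail.

In this work, we integrate across the resonance instead. Let $A(E,x)$ be the spectral function of an impurity injected at rest, with detuning $E$, $x=1/a$, and $\int dE\,A=1$. We set $\hbar=1$, denote the impurity, boson, and reduced masses by $m$, $m_\text{B}$, and $m_\text{r}$, and write $E=-\kappa^2/2m_\text{r}$. At fixed $E<0$, the area, centroid, and variance of $A$ as a function of $x$ are
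\begin{subequations}
\label{eq:main}
\begin{align}
\int_{-\infty}^{\infty} dx\,A(E,x)&=\frac{2\pi n}{m_\text{r}E^2},\label{eq:area}\\
\bar x&=\kappa+R^*\kappa^2-\frac{4\pi n}{\kappa^2},\label{eq:mean}\\
\sigma^2&=\frac{2\pi n}{\kappa}.\label{eq:var}
\end{align}
\end{subequations}
Here $n$ is the boson density and $R^*$ is the range parameter of the resonance. These sum rules are our main result. The first holds for an interacting medium, at any temperature, and for both signs of $E$. The other two hold for an ideal BEC at zero temperature, the setting of the truncated-basis theory~\cite{Yoshida18}, but involve no truncation. We have omitted corrections of relative order $\kappa/\Lambda$, where $1/\Lambda$ is the range of the interaction; they are given in closed form below. The sum rules replace the fit of Ref.~\cite{Ardila19} by a measurement with no adjustable parameter, and they apply equally to box traps.

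Our tools are known. Averaging a spectrum over a coupling constant goes back to Birman and Solomyak~\cite{Birman75,Simon98}, and Eq.~\eqref{eq:area} is an application of their idea. The operator we use is the many-body form of the Skorniakov--Ter-Martirosian operator~\cite{STM57}, which has served to bound polaron ground-state energies~\cite{Griesemer19}. To our knowledge, its identification with a measured scan across the resonance, the exact centroid and variance, and their consequences are new.

We treat the attractive branch in Sec.~\ref{sec:att}, and finite resolution and the repulsive branch in Sec.~\ref{sec:rep}. Section~\ref{sec:comp} contains an independent check and predictions for existing experiments. The derivations are collected in Sec.~\ref{sec:theory}, and Sec.~\ref{sec:concl} concludes.

\section{Attractive Polaron Branch Analysis}
\label{sec:att}

Experiments record $A$ on a grid of detunings and magnetic fields. We read this grid at fixed detuning and define the scan profile
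\begin{equation}
W(x;E)=\frac{E^2}{\gamma n}A(E,x),\qquad \gamma=\frac{2\pi}{m_\text{r}}.
\label{eq:W}
\end{equation}
By Eq.~\eqref{eq:area}, it is a probability distribution in $x$. At zero temperature, the ground state lies at its left edge and excited states lie to the right. We use the scales $k_n=(6\pi^2n)^{1/3}$ and $E_n=k_n^2/4m_\text{r}$, which agree with those of Ref.~\cite{Ardila19} for equal masses. A resonance is called broad when $R^*\kappa$ is negligible.

The equation $x=\bar x(E)$ is precisely the ladder equation for the polaron energy $E_\text{L}$. Thus the ladder curve, which is only a variational estimate of the ground state, is the exact centroid of the spectrum. Dressing by further bosons moves weight to both sides of this curve and leaves the centroid in place. It also produces a variance that is independent of $R^*$ and of the Efimov phase, and that depends on the masses only through $\kappa$. For a broad resonance, the centroid crosses unitarity at $\kappa^3=4\pi n$, where
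\begin{equation}
E_\text{L}=-0.71E_n,\qquad \sigma=\kappa/\sqrt2=0.42k_n .
\end{equation}
The ladder approximation itself has a sharp line, $\sigma=0$, and violates Eq.~\eqref{eq:var}.

We next include the trap. As in Ref.~\cite{Ardila19}, we use the local density approximation, with impurities drawn from a Thomas-Fermi cloud. The fraction $u=n/n_\text{peak}$ is then distributed as $\frac{15}{4}u\sqrt{1-u}$. The trap-averaged signal obeys Eq.~\eqref{eq:area} with $n$ replaced by its mean $\frac47n_\text{peak}$. Since each region contributes an area proportional to its density, the normalized profile is
\begin{equation}
W_\text{tr}(x;n_\text{peak})=\frac{105}{16}\int_0^1\!du\,u^2\sqrt{1-u}\;W(x;un_\text{peak}),
\label{eq:Wtrap}
\end{equation}
where we now display the density rather than $E$. The weight in Eq.~\eqref{eq:Wtrap} has mean $2/3$ and variance $4/99$. Both $\bar x$ and $\sigma^2$ are linear in $n$, so with $n_*=\frac23n_\text{peak}$ we obtain
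\begin{subequations}
\label{eq:trap}
\begin{align}
\bar x_\text{tr}&=\kappa+R^*\kappa^2-\frac{4\pi n_*}{\kappa^2},\\
\sigma_\text{tr}^2&=\frac{2\pi n_*}{\kappa}+\frac1{11}\left(\frac{4\pi n_*}{\kappa^2}\right)^2 .
\end{align}
\end{subequations}
The measured centroid therefore gives the position of the attractive branch at the well-defined density $n_*$, whatever the shape of the continuum. Where the centroid crosses unitarity at a broad resonance, the trap accounts for only $2/13$ of the variance.

The sum rules also confine the spectral weight. Let $x_w(E)$ be a point where the area of $W$, accumulated from the left, reaches the fraction $w$. Then
\begin{equation}
\bar x-\sigma\sqrt{\frac{1-w}{w}}\le x_w\le \bar x+\sigma\sqrt{\frac{w}{1-w}} .
\label{eq:quantile}
\end{equation}
The same holds in the trap with Eqs.~\eqref{eq:trap}. For small $w$, the contour $x_w(E)$ defines the visible edge of the spectrum, which is the feature located by the fit in Ref.~\cite{Ardila19}.

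Consider a uniform gas at a broad resonance, and put $y=(E/E_\text{L})^{3/4}$ with $E_\text{L}$ taken at unitarity. Then $\bar x/\sigma=\sqrt2\,(y-1/y)$. By Eq.~\eqref{eq:quantile}, the half-area contour can cross unitarity only for $2^{-1/2}\le y\le2^{1/2}$, that is, in the window
\begin{equation}
-1.13E_n\le E\le-0.44E_n
\label{eq:window}
\end{equation}
for every mass ratio. For $E<E_\text{L}$, the total area at $x\le0$ obeys
\begin{equation}
w\le\frac{1}{1+2(y-1/y)^2}.
\label{eq:dark}
\end{equation}
This is below $0.30$ at $E=2E_\text{L}$ and below $0.08$ at $E=4E_\text{L}$. The deeply dressed states of Ref.~\cite{Shchadilova16} and bound Efimov clusters are both subject to this limit.

A quasiparticle pole with energy $E_\text{p}(x)$ and residue $Z$ appears in $W$ as a sharp line of area $w$, where
\begin{equation}
Z=w\,\frac{\gamma n}{E_\text{p}^2}\left|\frac{dE_\text{p}}{dx}\right| .
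\label{eq:Zw}
\end{equation}
The slope equals Tan's contact divided by $8\pi m_\text{r}$~\cite{Tan08}. If the pole is the ground state, we find
\begin{align}
0\le \bar x(E_\text{p})-x&\le\sigma(E_\text{p})\sqrt{\frac{1-w}{w}},\label{eq:bracket}\\
Z&\le\frac{\gamma n}{E_\text{p}^2}\left|\frac{dE_\text{p}}{dx}\right|\frac{\sigma^2}{\sigma^2+(\bar x-x)^2}.\label{eq:Zbound}
\end{align}
The left inequality in Eq.~\eqref{eq:bracket} is the familiar variational bound. The right one limits the energy from below in terms of the area of the line. Equation~\eqref{eq:Zbound} bounds the residue from the energy curve alone. A nonzero residue in the thermodynamic limit requires boson repulsion~\cite{Yoshida18,Guenther21}. Equations~\eqref{eq:quantile} and \eqref{eq:Zw}--\eqref{eq:Zbound} hold for an interacting gas, with its own $\bar x$ and $\sigma$.

For such a gas, the centroid is fixed by the dynamic structure factor $S(k,\omega)$ of the medium without the impurity. At a broad resonance of zero range,
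\begin{equation}
\bar x=\frac{\gamma n}{E}-\gamma\!\int\!\!\frac{d^3k}{(2\pi)^3}\!\left[\int\!\frac{d\omega\,S(k,\omega)}{\omega+\frac{k^2}{2m}-E}-\frac{2m_\text{r}}{k^2}\right]\!.
\label{eq:Smean}
\end{equation}
In Bogoliubov theory with healing length $\xi=(8\pi na_\text{B})^{-1/2}$, where $a_\text{B}$ is the boson-boson scattering length, the shift from Eq.~\eqref{eq:mean} satisfies
\begin{equation}
0\le\delta\bar x\le\frac{1+m_\text{r}/2m_\text{B}}{\kappa\xi^2}.
\label{eq:Bog}
\end{equation}
Within the same theory, $\sigma$ tends to its ideal value as $\xi\to\infty$. We have not evaluated its leading correction.

The sum rules need only one atom number. If the atom number is varied, the trap average can be removed altogether. Equation~\eqref{eq:Wtrap} is an Abel transform, a standard tool for trapped gases~\cite{Hu16,Ho10}, and its inverse is
\begin{equation}
W(x;n)=\frac{32}{105\pi n^2}\frac{\partial^2}{\partial n^2}\int_0^n\!dn'\,\frac{n'^{\,7/2}\,W_\text{tr}(x;n')}{\sqrt{n-n'}} .
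\label{eq:Abel}
\end{equation}
This gives the uniform spectrum at the peak density. Any resolved line then yields $E_\text{p}$ from its position and $Z$ from Eq.~\eqref{eq:Zw}, with no model for the density dependence or for the continuum. The derivatives amplify noise, whereas Eqs.~\eqref{eq:trap} involve only integrals of the data.

\section{Repulsive Polaron Branch Analysis}
\label{sec:rep}

For $E>0$ the profile has Lorentzian wings, and its ordinary moments do not exist. A finite energy resolution $\eta$ has the same effect on either branch. Both cases are covered by making the detuning complex, $z=E+i\eta$, and defining
\begin{align}
W(x;z)&=\frac1{\gamma n}\int\!dE'\,\frac{\eta}{\pi}\,\frac{E'^2A(E',x)}{(E'-E)^2+\eta^2}\nonumber\\
&=\frac{1}{\pi\gamma n}\,\text{Re}\left\{z^2\!\int_0^\infty\!\!dt\,e^{izt}\,[C(t)-1]\right\}.
\label{eq:Wz}
\end{align}
Here $C(t)=\int dE\,A\,e^{-iEt}$ is the Ramsey signal. It is measured directly~\cite{Skou21,Etrych25}, or obtained from the Fourier transform of an rf spectrum by dividing out the autocorrelation of the pulse. Times beyond a few $1/\eta$ are exponentially suppressed in Eq.~\eqref{eq:Wz}.

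The function $W(x;z)$ is again nonnegative with unit area. Its moments are replaced by the expansion of its Fourier transform,
\begin{align}
\phi(\ell)&\equiv\int dx\,W(x;z)\,e^{-i\ell x}\nonumber\\
&=e^{-i\ell\bar x}\left[1-\tfrac12\sigma^2\ell^2+o(\ell^2)\right],\quad\ell\to0^+ .
\label{eq:phi}
\end{align}
For an ideal BEC, $\bar x$ and $\sigma^2$ are still given by Eqs.~\eqref{eq:mean} and \eqref{eq:var}, now with $\kappa=\sqrt{-2m_\text{r}z}$ and $\text{Re}\,\kappa>0$. The trap formulas~\eqref{eq:trap} and the inversion~\eqref{eq:Abel} also carry over. Finite resolution thus enters only through a complex $\kappa$.

The ladder approximation corresponds to $\phi=e^{-i\ell\bar x}$. For all $\ell\ge0$, the exact result satisfies
\begin{equation}
\left|\phi(\ell)-e^{-i\ell\bar x}\right|\le\frac{\pi n\ell^2}{\text{Re}\,\kappa}.
\label{eq:global}
\end{equation}
This is an error bound for the ladder spectrum on both branches. It shows that the ladder profile is accurate once it is smoothed over a range of $1/a$ much wider than $\sqrt{n/\text{Re}\,\kappa}$.

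On the repulsive branch with $\eta\ll E$, we have $\kappa\simeq-ik$ with $k=\sqrt{2m_\text{r}E}$. The initial slope of the phase of $\phi$ then gives
\begin{equation}
\text{Re}\,\bar x_\text{tr}=\frac{2\pi n_*}{m_\text{r}E}-R^*k^2 .
\label{eq:rep}
\end{equation}
At a broad resonance this is the mean-field relation $E=2\pi n_*a/m_\text{r}$, here valid at every coupling strength.

In Ref.~\cite{Ardila19}, the observed repulsive energy lay above theory. Part of the difference was attributed to the many-body continuum and to impurities that escape detection, and part remained unexplained. The continuum cannot shift Eq.~\eqref{eq:rep}. A violation of this relation would therefore isolate effects outside the model, such as a density-dependent detection efficiency or a finite impurity concentration.

The area rule has a simple form in the time domain,
\begin{equation}
\int_{-\infty}^{\infty}dx\,[1-\text{Re}\,C(t)]=\frac{2\pi^2n|t|}{m_\text{r}} .
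\label{eq:Ramsey}
\end{equation}
It holds at all times and temperatures, and it can calibrate the signal before the other sum rules are tested.

\section{Comparison with an Exact Solution and with Observations}
\label{sec:comp}

The static impurity in an ideal BEC provides an independent check. We use units with $2m_\text{r}=1$, and write $\rho=4\pi n$ and $s=it$. The solution in Eq.~(16) of Ref.~\cite{Drescher21} is
\begin{equation}
\ln C=-\frac{\rho s}{x}+\frac{\rho}{x^3}\left[\text{erfcx}(-x\sqrt s)-1-2x\sqrt{\frac s\pi}\right],
\end{equation}
where $\text{erfcx}(v)=e^{v^2}\text{erfc}(v)$. For $s>0$ and $x\to-\infty$, it expands as
\begin{equation}
\ln C=-\frac{\rho s}{x}-\frac{2\rho}{x^2}\sqrt{\frac s\pi}-\frac{\rho}{x^3}+O(x^{-4}).
\end{equation}
We exponentiate and form the Green's function $G=-\int_0^\infty ds\,e^{-\kappa^2s}C$ order by order, which gives
\begin{multline}
\frac{\kappa^4}{\rho}\left(G+\frac1{\kappa^2}\right)=\frac1x+\frac1{x^2}\left(\kappa-\frac{\rho}{\kappa^2}\right)\\
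+\frac1{x^3}\left(\kappa^2-\frac{3\rho}{2\kappa}+\frac{\rho^2}{\kappa^4}\right)+\dots
\end{multline}
By Eq.~\eqref{eq:G} below, the coefficients are the moments of $W$. They give unit area, $\bar x=\kappa-\rho/\kappa^2$, and $\sigma^2=\rho/2\kappa$, in agreement with Eqs.~\eqref{eq:main}.

Etrych \emph{et al.}~\cite{Etrych25} found that this static theory, with $m_\text{r}$ set to its physical value, describes their equal-mass data surprisingly well. Equations~\eqref{eq:main} give part of the reason, since all three moments are unchanged by the recoil of the impurity. The static spectrum is unbounded below at unitarity, however. The moments alone therefore cannot fix the ground-state energy, and agreement of the visible branch with the ladder curve says little about that energy. Conversely, the maximum of a skewed spectrum need not follow the ladder curve, and Ref.~\cite{Etrych25} reports that it does not.

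We now turn to the Aarhus parameters $n_\text{peak}=4.0\times10^{14}\,\text{cm}^{-3}$ and $a_\text{B}\approx9a_0$, with $a_0$ the Bohr radius~\cite{Ardila19}. We take $k_n$ and $E_n$ at the peak density and neglect range corrections. Equations~\eqref{eq:trap} predict that the centroid crosses unitarity at $E=-0.54E_n$, with $\sigma_\text{tr}=0.40k_n$. By Eq.~\eqref{eq:Bog}, boson repulsion moves the centroid by less than $0.02\kappa$.

A real scan covers a finite window $|x-\bar x|\le X$. By Chebyshev's inequality, it misses at most the area $\sigma^2/X^2$. The omitted first moment is at most $\sigma^2/X$, so the centroid changes by at most $\sigma^2X/(X^2-\sigma^2)$. For $X=3k_n$ and the width above, these errors are below $2\%$ and $0.06k_n$. The variance is more sensitive to the wings and requires a wider scan. These numbers are predictions; we have not reanalyzed the measured spectra.

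\section{Theoretical Methods}
\label{sec:theory}

\emph{Model.} We use the standard two-channel model~\cite{Levinsen15,Yoshida18} in a periodic volume $V$. The open channel contains $N$ bosons and the impurity, and the closed channel contains $N-1$ bosons and a dimer. In block form,
\begin{equation}
H=\begin{pmatrix}H_0&gB^\dagger\\ gB&H_\text{d}+\nu\end{pmatrix}.
\end{equation}
The operators $H_0$ and $H_\text{d}$ consist of the boson Hamiltonian, which may contain a smooth pair potential, and the kinetic energy of the impurity or dimer. The initial state $\Psi_0$ is an eigenstate of $H_0$, and we choose the zero of energy so that $H_0\Psi_0=0$. The channels are coupled by
\begin{equation}
B=\frac1{\sqrt V}\sum_{\mathbf p,\mathbf k}\theta(\Lambda-|\mathbf q|)\,d^\dagger_{\mathbf p+\mathbf k}c_{\mathbf p}b_{\mathbf k},
\end{equation}
where $b$, $c$, and $d$ annihilate a boson, the impurity, and the dimer. The relative momentum is $\mathbf q=(m\mathbf k-m_\text{B}\mathbf p)/(m+m_\text{B})$. At fixed $N$, $V$, and $\Lambda$, the operator $B$ is bounded. The two-body problem gives
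\begin{equation}
R^*=\frac{\pi}{m_\text{r}^2g^2},\qquad x=\frac{2\Lambda}{\pi}-2m_\text{r}R^*\nu .
\end{equation}
A scan changes only $\nu$. The three-body parameter is set by $R^*$ and $\Lambda$, and $R^*>0$ may be arbitrarily small.

We write $B\Psi_0=\sqrt n\,\chi$ with $\|\chi\|=1$. The number $n$ so defined is the density of bosons with relative momentum below $\Lambda$. It equals $N/V$ for an ideal BEC, and it tends to $N/V$ for any medium as $\Lambda\to\infty$.

\emph{Spectral representation.} Let
\begin{equation}
G=\langle\Psi_0|(z-H)^{-1}|\Psi_0\rangle=\int dE'\,\frac{A(E',x)}{z-E'}.
\end{equation}
Inverting the block matrix and using $H_0\Psi_0=0$ gives
\begin{align}
G&=\frac1z+\frac{\gamma n}{z^2}\langle\chi|[x-K(z)]^{-1}|\chi\rangle,\label{eq:G}\\
K(z)&=\frac{2\Lambda}{\pi}+2m_\text{r}R^*(H_\text{d}-z)-\gamma B\frac1{H_0-z}B^\dagger .\label{eq:K}
\end{align}
The operator $K(z)$ acts on the whole closed channel and does not depend on $x$. From
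\begin{equation}
z^2G-z=\int dE'\,A(E',x)\left[E'+\frac{E'^2}{z-E'}\right]
\end{equation}
we see that both lines of Eq.~\eqref{eq:Wz} equal $-\text{Im}(z^2G-z)/\pi\gamma n$. Hence
\begin{equation}
W(x;z)=-\frac1\pi\,\text{Im}\,\langle\chi|[x-K(z)]^{-1}|\chi\rangle .
\label{eq:WK}
\end{equation}

Equation~\eqref{eq:K} implies $\text{Im}\,K(z)\le-2m_\text{r}R^*\eta$, so that $\|e^{-i\ell K}\|\le e^{-2m_\text{r}R^*\eta\ell}$ for $\ell\ge0$. We may therefore insert
\begin{equation}
(x-K)^{-1}=-i\int_0^\infty d\ell\,e^{i\ell(x-K)}
\end{equation}
in Eq.~\eqref{eq:WK}. This expresses $W$ as the Fourier transform of the continuous, integrable function $\langle\chi|e^{-i\ell K}|\chi\rangle$, extended to $\ell<0$ by complex conjugation. Since $W\ge0$, it is integrable, and Fourier inversion yields
\begin{equation}
\phi(\ell)=\langle\chi|e^{-i\ell K(z)}|\chi\rangle,\qquad\ell\ge0 .
\label{eq:rep_phi}
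\end{equation}

Setting $\ell=0$ gives $\int dx\,W=1$ for all $E$ and $\eta$. The integrand in the first line of Eq.~\eqref{eq:Wz} is nonnegative, so the two integrals can be exchanged. The measure $E'^2\int dx\,A/\gamma n$ thus has a Poisson integral equal to one, and must be the uniform measure. This proves Eq.~\eqref{eq:area} for $E\neq0$. Multiplying by $1-\cos Et$ and integrating over $E$ gives Eq.~\eqref{eq:Ramsey}. For a thermal state, we apply the argument to each eigenstate of $H_0$ and average.

Now let $\Psi_0$ be the ground state of $H_0$ and let $E<0$. Then $K(E)$ is self-adjoint, and $K(E+i\eta)-K(E)\to0$ in norm as $\eta\to0$. Equation~\eqref{eq:rep_phi} becomes
\begin{equation}
W(x;E)=\langle\chi|\delta\big(x-K(E)\big)|\chi\rangle ,
\label{eq:measure}
\end{equation}
as an identity between measures in $(E,x)$. A scan across the resonance therefore measures the spectrum of $K(E)$. Its moments require only a few applications of $K$ to $\chi$, however many bosons dress the eigenstates.

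\emph{Moments for an ideal BEC.} Let $|N\rangle$ denote $N$ bosons at rest. Then $\Psi_0=c_0^\dagger|N\rangle$, $\chi=d_0^\dagger|N-1\rangle$, and $H_\text{d}\chi=0$. Breaking up the dimer gives
\begin{equation}
B^\dagger\chi=\sqrt n\,\Psi_0+\frac1{\sqrt V}\sum_{0<k<\Lambda}c^\dagger_{-\mathbf k}b^\dagger_{\mathbf k}|N-1\rangle .
\end{equation}
The operator $\gamma(H_0-z)^{-1}$ multiplies the first term by $4\pi/\kappa^2$, and the terms in the sum by $4\pi/(k^2+\kappa^2)$. The impurity then recombines either with the emitted boson or with a boson of the condensate,
\begin{multline}
B\,c^\dagger_{-\mathbf k}b^\dagger_{\mathbf k}|N-1\rangle\\
=\frac1{\sqrt V}\left[\chi+\sqrt{N-1}\,d^\dagger_{-\mathbf k}b^\dagger_{\mathbf k}|N-2\rangle\right].
\end{multline}
In the second process the relative momentum is $m_\text{B}k/(m+m_\text{B})<\Lambda$, so the cutoff has no effect. Altogether, $K(z)\chi=\bar x\chi+\zeta(z)$ with $\zeta\perp\chi$ and
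\begin{align}
\bar x&=\frac{2\Lambda}\pi+R^*\kappa^2-\frac{4\pi n}{\kappa^2}-\frac{4\pi}V\sum_{0<k<\Lambda}\frac1{k^2+\kappa^2},\\
\zeta(z)&=-\frac{4\pi\sqrt{N-1}}{V}\sum_{0<k<\Lambda}\frac{d^\dagger_{-\mathbf k}b^\dagger_{\mathbf k}|N-2\rangle}{k^2+\kappa^2}.
\end{align}
Since $K(z)^\dagger=K(z^*)$, the variance is $\sigma^2=\langle\zeta(z^*)|\zeta(z)\rangle$. In the thermodynamic limit,
\begin{align}
\bar x&=\frac{2\kappa}{\pi}\arctan\frac\Lambda\kappa+R^*\kappa^2-\frac{4\pi n}{\kappa^2},\\
\sigma^2&=8n\int_0^\Lambda\frac{k^2dk}{(k^2+\kappa^2)^2}\nonumber\\
&=\frac{4n}{\kappa}\left[\arctan\frac\Lambda\kappa-\frac{\kappa\Lambda}{\Lambda^2+\kappa^2}\right].
\end{align}
These expressions reduce to Eqs.~\eqref{eq:mean} and \eqref{eq:var} for $\Lambda\gg|\kappa|$.

For complex $z$, consider $f(\ell)=e^{i\ell\bar x}\phi(\ell)$. By Eq.~\eqref{eq:rep_phi}, $f(0)=1$, $f'(0)=0$, and
\begin{equation}
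f''(\ell)=-e^{i\ell\bar x}\langle\zeta(z^*)|e^{-i\ell K}|\zeta(z)\rangle .
\label{eq:f2}
\end{equation}
Taylor's formula with integral remainder gives
\begin{multline}
\phi(\ell)=e^{-i\ell\bar x}-\int_0^\ell d\ell'\,(\ell-\ell')\,e^{-i(\ell-\ell')\bar x}\\
\times\langle\zeta(z^*)|e^{-i\ell'K}|\zeta(z)\rangle ,
\end{multline}
which proves Eq.~\eqref{eq:phi}. Moreover, $\text{Im}\,\bar x\le0$, $\|e^{-i\ell'K}\|\le1$, and in the thermodynamic limit
\begin{equation}
\|\zeta(z)\|^2=\|\zeta(z^*)\|^2\le\!\int\!\frac{d^3k}{(2\pi)^3}\frac{16\pi^2n}{|k^2+\kappa^2|^2}=\frac{2\pi n}{\text{Re}\,\kappa}.
\end{equation}
This proves Eq.~\eqref{eq:global}.

No part of the moments escapes to infinite $x$ as $V\to\infty$. Indeed, $K\zeta$ contains at most two excited bosons, with momenta bounded by a multiple of $\Lambda$. Its energy denominators are bounded away from zero, and each excited boson carries an amplitude of order $V^{-1/2}$. Thus $\|K\zeta\|$ stays bounded, and Eq.~\eqref{eq:f2} is continuous in $\ell$ uniformly in $V$.

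\emph{Interacting medium.} In general, $\bar x=\langle\chi|K|\chi\rangle$. For $R^*\to0$ and $\Lambda\to\infty$, the operator $B^\dagger B$ becomes the boson density $\hat n$ at the position of the impurity, and
\begin{equation}
\bar x=\frac{2\Lambda}\pi-\frac\gamma n\langle\Psi_0|\hat n\,(H_0-E)^{-1}\hat n|\Psi_0\rangle .
\end{equation}
The uniform part of $\hat n$ contributes $\gamma n/E$. A Fourier component $\mathbf k$ excites the medium with weight $S(k,\omega)$ and gives the impurity the recoil energy $k^2/2m$. The term $2\Lambda/\pi$ is the integral of $2m_\text{r}\gamma/k^2$ and cancels the divergence, which yields Eq.~\eqref{eq:Smean}.

In Bogoliubov theory, $S=(\epsilon_k/\omega_k)\delta(\omega-\omega_k)$, where $\epsilon_k=k^2/2m_\text{B}$, $\omega_k^2=\epsilon_k(\epsilon_k+2\mu)$, and $\mu=1/2m_\text{B}\xi^2$. Put $D=(k^2+\kappa^2)/2m_\text{r}$. From $\epsilon_k\le\omega_k\le\epsilon_k+\mu$ it follows that
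\begin{equation}
0\le\frac1D-\frac{\epsilon_k/\omega_k}{D+\omega_k-\epsilon_k}\le\frac{\mu}{\epsilon_kD}+\frac\mu{D^2}.
\end{equation}
Integrating with the measure $\gamma\,d^3k/(2\pi)^3$ gives $0\le\delta\bar x\le\mu(2m_\text{B}+m_\text{r})/\kappa$, which is Eq.~\eqref{eq:Bog}.

In the same theory, $\|K\chi\|^2$ is a finite sum of Wick contractions. At fixed $\Lambda$, their momenta are bounded and their energy denominators are at least $|E|$. Each contraction carries its own momentum and a product of two coherence factors, which is bounded by the locally integrable function $1+1/k\xi$. By dominated convergence, $\sigma$ tends to its ideal value as $\xi\to\infty$.

\emph{Bounds.} We use Cantelli's inequality. For $\Delta>0$ and $c\ge0$, the area at $x\le\bar x-\Delta$ is at most
\begin{equation}
\int dx\,W\,\frac{(\bar x-x+c)^2}{(\Delta+c)^2}=\frac{\sigma^2+c^2}{(\Delta+c)^2}.
\end{equation}
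The choice $c=\sigma^2/\Delta$ gives $\sigma^2/(\sigma^2+\Delta^2)$. The same bound holds for the area at $x\ge\bar x+\Delta$. Equations~\eqref{eq:quantile}--\eqref{eq:dark} follow.

A pole contributes $Z\delta(E-E_\text{p}(x))$ to $A$, and integrating Eq.~\eqref{eq:W} over $x$ gives Eq.~\eqref{eq:Zw}. Cantelli's inequality then gives Eq.~\eqref{eq:Zbound} and the right side of Eq.~\eqref{eq:bracket}. For the left side, note that $H_0-E>0$ for $E<0$. Taking the Schur complement shows that $H\ge E$ is equivalent to $K(E)\ge x$. At the ground-state energy, this implies $\bar x(E_\text{p})\ge x$.

\emph{Trap inversion.} Equation~\eqref{eq:Wtrap} can be written as
\begin{equation}
n'^{\,7/2}W_\text{tr}(n')=\frac{105}{16}\int_0^{n'}\!dn''\,n''^{\,2}\sqrt{n'-n''}\;W(n'').
\end{equation}
We divide by $\sqrt{n-n'}$, integrate over $n'$, and use
\begin{equation}
\int_{n''}^{n}dn'\sqrt{\frac{n'-n''}{n-n'}}=\frac\pi2(n-n'').
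\end{equation}
The right-hand side becomes $\frac{105\pi}{32}\int_0^n dn''\,(n-n'')\,n''^{\,2}W(n'')$. Two derivatives with respect to $n$ give Eq.~\eqref{eq:Abel}.

\section{Conclusions}
\label{sec:concl}

We have shown that a scan of the Bose polaron spectrum across a Feshbach resonance measures the spectrum of a single operator, whose lowest moments can be calculated exactly. This fixes the area, centroid, and variance of the signal for a mobile impurity at any interaction strength. The position of each branch at a well-defined density then follows from trap-averaged data without a line-shape model. We also found in what sense the ladder approximation is exact, and bounded the weight that can lie far from it.

The analysis assumes linear response, a noninteracting initial state, uniform detection efficiency, and negligible three-body loss. The trap is treated in the local density approximation, and the closed form for the variance refers to an ideal condensate. The sum rules bound the ground-state energy from below only in terms of the weight of its line, so they cannot exclude a dark state.

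The most direct test would be to read existing harmonic-trap and box-trap spectra~\cite{Jorgensen16,Etrych25} at fixed detuning. Since Eqs.~\eqref{eq:area} and \eqref{eq:rep_phi} do not rely on condensation, the method can also be used to follow the polaron through the critical temperature.

\end{document}
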